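\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Complexity of orbits of maps of Collatz type]{On the complexity function for orbits of maps of Collatz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the parity sequence $\omega$ of any divergent trajectory of the $3x+1$ map satisfies $c_n(\omega)/n \to \infty$, where $c_n$ is the word complexity function. This improves the bound $c_n(\omega) > 1.7095n$ of Dubickas, and it holds for all maps of Collatz type and for rational starting points. We then show that a $2$-adic integer is transcendental if its parity sequence is not eventually periodic and either has $\liminf c_n(\omega)/n < \infty$ or is morphic of exponential growth. This settles the Periodicity Conjecture of Lagarias for these two classes of sequences. We also prove that for each $K$, only finitely many integer cycles have complexity bounded by $Kn$.
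\end{abstract}


\maketitle

\section{Introduction}\label{intro}

This paper concerns the \textbf{word complexity function} $c_n(\omega)$, the number of distinct $n$-letter subwords of $\omega$, for sequences $\omega$ which come from the $3x+1$ map and its relatives. Fix an integer $d \geq 2$. A \textbf{map of Collatz type} is a map
$$T(x) = \frac{m_a x + r_a}{d} \quad \text{for } x \equiv a \pmod d, \qquad 0 \leq a < d,$$
where $m_a, r_a$ are integers with $\gcd(m_a, d) = 1$ and $m_a a + r_a \equiv 0 \pmod d$. It acts on the integers, on the rationals with denominator prime to $d$, and on the $d$-adic integers. The \textbf{itinerary} of $x$ is the sequence $\omega_j = T^j(x) \bmod d$, $j \geq 0$. The $3x+1$ map has $d = 2$ and branches $x/2$ and $(3x+1)/2$, and its itineraries are usually called parity sequences. Other examples are the $5x+1$ map and the maps $x \mapsto \lceil mx/d \rceil$ with $m$ prime to $d$.

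Matthews and Watts (\cite{MW}) conjectured that an infinite orbit of integers is equidistributed modulo every power of $d$, which would give $c_n(\omega) = d^n$. The $3x+1$ map is expected to have no such orbit at all. The best lower bound that we know of is far smaller.

\begin{theorem}{\rm (Dubickas, \cite{dub})}\label{dubthm}
If $m > d$ are coprime and $\omega$ is the itinerary of a positive integer under $x \mapsto \lceil mx/d \rceil$, then $\liminf c_n(\omega)/n \geq \log d / \log(m/d)$. If $\omega$ is the itinerary of a positive integer with infinite orbit under the $3x+1$ map, then $c_n(\omega) > 1.7095n$ for all large $n$.
\end{theorem}

The reason is that a repeated $n$-letter word makes two terms of the orbit congruent modulo $d^n$, which cannot happen while the terms are small. This argument gives only a fixed slope, and for the $5x+1$ map that slope is less than $1$. It leaves open whether an infinite orbit can have an itinerary of linear complexity, for instance one generated by a finite automaton. Our main result is that it cannot.

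\begin{theorem}\label{mainthm}
Let $T$ be a map of Collatz type, and let $x$ be a rational number with denominator prime to $d$. If the orbit of $x$ is infinite, then its itinerary satisfies $c_n(\omega)/n \to \infty$.
\end{theorem}

This applies, for example, to every positive integer under $x \mapsto \lceil 3x/2 \rceil$. We derive it from a statement about finite pieces of orbits which is uniform in the starting point.

\begin{theorem}\label{finitethm}
For every map $T$ of Collatz type and every positive integer $K$, there is a positive integer $M$ with the following property. If $n \geq M$, $x$ is an integer with $|x| \leq d^{Kn}$, and $x, T(x), \ldots, T^{Mn}(x)$ are distinct, then these numbers meet more than $Kn$ residue classes modulo $d^n$.
\end{theorem}

When $d$ is prime, every sequence $\omega$ on $\{0, \ldots, d-1\}$ is the itinerary of exactly one $d$-adic integer, namely
$$\Phi(\omega) = - \sum_{j \geq 0} \frac{r_{\omega_j} d^j}{m_{\omega_0} m_{\omega_1} \cdots m_{\omega_j}}.$$
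For the $3x+1$ map, the \textbf{Periodicity Conjecture} of Lagarias (\cite{lag}, \cite{BL}) states that $\Phi(\omega)$ is irrational unless $\omega$ is eventually periodic. In full generality it would rule out divergent trajectories. We prove it, with a stronger conclusion, for two classes of sequences.

\begin{theorem}\label{transthm}
Let $T$ be a map of Collatz type with $d$ prime, and suppose that $\omega$ is not eventually periodic. If $\liminf c_n(\omega)/n < \infty$, or if $\omega$ is morphic of exponential growth, then $\Phi(\omega)$ is transcendental.
\end{theorem}

The first class contains the automatic sequences, the Sturmian sequences and the natural codings of interval exchanges. L\'opez and Stoll (\cite{LS1}) studied $\Phi(\omega)$ for Sturmian $\omega$ by means of continued fractions. Their later preprint \cite{LS2} asserts that the odd terms of an infinite rational $3x+1$ orbit must have lower density $\log 2/\log 3$. We do not use that assertion, and we need no hypothesis on densities.

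The uniformity in Theorem~\ref{finitethm} also gives information about cycles.

\begin{theorem}\label{cyclethm}
For every map $T$ of Collatz type and every positive integer $K$, there is $M$ such that each cycle of $N \geq 2$ integers has $c_n(\omega) > Kn$ whenever $M \log N \leq n \leq N/M$. In particular, only finitely many cycles of integers satisfy $c_n(\omega) \leq Kn$ for all $n \geq 1$.
\end{theorem}

A $3x+1$ cycle of positive integers with $k$ local minima has $c_n(\omega) \leq 2kn$. So Theorem~\ref{cyclethm} extends the known finiteness of the set of such cycles, for which see Simons and de Weger (\cite{SdW}). Their bounds are effective. Ours are not, since we use the Subspace Theorem, and our results do not exclude divergent trajectories or cycles of high complexity.

Diophantine approximation was used to bound the complexity of expansions in an integer base by Ferenczi and Mauduit (\cite{FM}) and by Adamczewski and Bugeaud (\cite{AB}), and morphic expansions of exponential growth were treated in \cite{ACL}. Stephan (\cite{ste1}) recently proved superlinear complexity for a sequence coding the exact powers $(3/2)^j$. These arguments start from a repeated word. In our setting the multipliers $m_a$ increase the height of the resulting approximation, so that a short repetition is not enough; see \cite{ste2} for a discussion of this obstacle for $x \mapsto \lceil 3x/2 \rceil$.

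We instead use an arbitrarily long prefix of $\omega$, written in terms of a bounded number of words. These words are found by counting right-special words, as in the work of Boshernitzan (\cite{bosh}) and Ferenczi (\cite{fer}). The main estimate is Lemma~\ref{key}, whose error term does not depend on the length of the prefix. Its proof multiplies one small linear form by many $S$-units, a device taken from \cite{BCZ} and \cite{CZ}. The multipliers range over an almost invariant set, much as in the moving targets theorem of Ru and Vojta (\cite{RV}).

\section{Definitions}\label{defs}

We fix a map $T$ of Collatz type and a prime $p$ dividing $d$. A \textbf{point} is either a rational number with denominator prime to $d$ or, if $d = p$, any element of $\Z_p$. For a point $x$ we write $x_j = T^j(x) \in \Z_p$, and $\omega$ denotes its itinerary. An absolute value without a subscript is the real one, and $h$ is the absolute logarithmic height.

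\begin{definition}
We write $\omega[i,j)$ for the word $\omega_i \omega_{i+1} \ldots \omega_{j-1}$, and $|u|$ for the length of a word $u$. A \textbf{power} of $u$ is a concatenation of one or more copies of $u$. A positive integer $q$ is a \textbf{period} of $u$ if any two letters of $u$ at distance $q$ are equal.
\end{definition}

If $x \equiv x' \equiv a \pmod d$, then $T(x) - T(x') = m_a(x - x')/d$. Induction gives the following fact, which goes back to Terras (\cite{terras}). For integers $x, x'$ with itineraries $\omega, \omega'$,
\begin{equation}\label{cong}
\omega[0,n) = \omega'[0,n) \iff x \equiv x' \pmod{d^n}.
\end{equation}

\begin{definition}
Let $\sigma$ be a morphism on a finite alphabet which sends letters to nonempty words and fixes a sequence $b_0 b_1 b_2 \ldots$. Suppose that $|\sigma^k(b_0)|/\theta^k \to \infty$ for some $\theta > 1$. The image of $b_0 b_1 b_2 \ldots$ under a letter-to-letter map $\pi$ is called \textbf{morphic of exponential growth}.
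\end{definition}

\begin{definition}
For a letter $a$, let $f_a(z) = (dz - r_a)/m_a$. For a word $u = a_1 \ldots a_k$, write $f_{a_1} \circ \cdots \circ f_{a_k}(z) = \lambda(u) z + \beta(u)$. The \textbf{multiplier} of $u$ is $\lambda(u) = d^k/(m_{a_1} \cdots m_{a_k})$. If $u$ is nonempty, its \textbf{fixed point} is $y(u) = \beta(u)/(1 - \lambda(u))$.
\end{definition}

The rational numbers $\lambda(u)$, $\beta(u)$ and $y(u)$ lie in $\Z_p$ and have height $O(|u|)$. If $\omega[j,j') = u$, then $x_j = \lambda(u) x_{j'} + \beta(u)$. Hence, if $\omega[j,j')$ is a power of $u$, then
\begin{equation}\label{fixed}
x_j - y(u) = \lambda(\omega[j,j')) \, (x_{j'} - y(u)).
\end{equation}
Whenever $x_j \neq 0$, we also have
\begin{equation}\label{real}
\lambda(\omega[0,j+1)) \, x_{j+1} = \lambda(\omega[0,j)) \, x_j \left( 1 + \frac{r_{\omega_j}}{m_{\omega_j} x_j} \right).
\end{equation}
We fix $\Delta > 1$ such that $|T(z)| + 1 \leq \Delta(|z| + 1)$ for all integers $z$.

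Our proofs deal with a sequence of scales $n_t \to \infty$. To avoid repeated passage to subsequences, we fix a nonprincipal ultrafilter on the set of indices $t$. Limits in $t$ are taken along it, and \textbf{almost all} $t$ means all $t$ in some member of it. We identify sequences which agree for almost all $t$. The sequences of rationals then form a field, which contains $\Q$ as the \textbf{constants}, and a sequence with finitely many values is constant. We suppress $t$ from the notation: each relation between sequences is meant to hold for almost all $t$, and $O(n)$ denotes a quantity whose ratio to $n$ has a finite limit.

\begin{definition}
A sequence $z$ of rationals is \textbf{moderate} if $h(z) = O(n)$. For $v \in \{p, \infty\}$ and a sequence $z$ in $\Q_v$, where $\Q_\infty = \mathbb{R}$, the \textbf{order} of $z$ at $v$ is
$$\nu_v(z) = \lim \frac{-\log |z|_v}{n} \in [-\infty, \infty].$$
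\end{definition}

The moderate sequences form a field, and $\nu_v$ is a homomorphism from its multiplicative group to $\mathbb{R}$ which vanishes on nonzero constants. Since $n \to \infty$, the inequality $\nu_v(z + z') \geq \min(\nu_v(z), \nu_v(z'))$ holds for $v = \infty$ as well as for $v = p$.

\begin{definition}
Let $S$ consist of $\infty$ and the primes dividing $d m_0 \cdots m_{d-1}$. An \textbf{$S$-unit} is a nonzero rational whose numerator and denominator have all their prime factors in $S$. A \textbf{monomial} is a moderate sequence of $S$-units, and two monomials are \textbf{similar} if their quotient is constant. We denote by $R$ the ring of finite linear combinations of monomials with constant rational coefficients.
\end{definition}

The ring $R$ lies in a field, so it is an integral domain. The similarity classes of monomials form an abelian group, on which $\nu_p$ and $\nu_\infty$ are well defined. This group is torsion-free, because a monomial with a constant positive power takes at most two values.

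\begin{definition}\label{blockdef}
Let $x$ be a sequence of points indexed by $t$. A \textbf{block decomposition} of $x$ consists of a finite family of nonempty words $u_b$ of length $O(n)$ and of integers $0 = j_0 < j_1 < j_2 < \cdots$, where $u_b$ and $j_i$ depend on $t$ but the set of labels $b$ does not, such that:
\begin{enumerate}
\item for each $i$ there is $b$ such that the \textbf{block} $\omega[j_i, j_{i+1})$ is a power of $u_b$;
\item each $\tau_i = \lim j_i/n$ is finite, and $\tau_i \to \infty$ as $i \to \infty$.
\end{enumerate}
\end{definition}

Given a block decomposition, we put $X_i = x_{j_i}$, $\Lambda_i = \lambda(\omega[0,j_i))$, and $y_i = y(u_b)$ with $b$ as in the first condition. The $y_i$ range over a finite set of moderate sequences. The $\Lambda_i$ are monomials, and $\nu_p(\Lambda_i) = -\tau_i \log |d|_p$ is nondecreasing and tends to infinity. By (\ref{fixed}),
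\begin{equation}\label{rec}
\Lambda_{i+1} (X_{i+1} - y_i) = \Lambda_i (X_i - y_i).
\end{equation}

\section{Proofs}\label{proofs}

\subsection{Proofs of Theorems~\ref{mainthm} and \ref{finitethm}}

We will show that low complexity gives a block decomposition, and that an orbit of integers with a block decomposition must return again and again to values of size $e^{o(n)}$. Each return contributes a positive multiple of $n$ new residues modulo $d^n$, and so the complexity cannot have been low.

\subsubsection{Itineraries of low complexity}

The first lemma is about a single sequence at a single scale.

\begin{lemma}\label{cuts}
Let $K, J \geq 1$ and $n \geq 2$ be integers, and put $s = 2K + 2$. Suppose that there are at most $Kn$ distinct words $\omega[j, j+n)$ with $0 \leq j \leq J$. Then there are a set $W$ of at most $(d+1)s$ nonempty words of length at most $Kn$, and integers $0 = j_0 < \cdots < j_I = J$, such that each $\omega[j_i, j_{i+1})$ is a power of a word in $W$, and $j_{i+2s} - j_i > n/6$ whenever $i + 2s \leq I$.
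\end{lemma}

\begin{proof}
Let $P(\ell)$ be the number of distinct words $\omega[j, j+\ell)$ with $0 \leq j \leq J$. This function is nondecreasing and $P(n) \leq Kn$, so there is $\ell$ with $\lfloor n/2 \rfloor \leq \ell < n$ and $P(\ell+1) - P(\ell) \leq 2K$. Note that $\ell \geq n/3$. For $0 \leq j \leq J$, put $V_j = \omega[j, j+\ell)$. Call $V$ right-special if $V = V_j = V_k$ for some $j, k \leq J$ with $\omega_{j+\ell} \neq \omega_{k+\ell}$. There are at most $2K$ such words. Mark all of them, and mark $V_0$ and $V_J$ as well, so that at most $s$ words are marked. Call a position $j$ marked if $V_j$ is marked.

For a marked position $j < J$, let $j^+$ be the next marked position. An unmarked word determines the letter which follows it, so $\omega[j, j^+)$ is determined by $V_j$ and $\omega_{j+\ell}$. There are therefore at most $ds$ words $\omega[j,j^+)$. Moreover, the words $V_j, \ldots, V_{j^+ - 1}$ are distinct. Indeed, if $V_k = V_{k'}$ with $j < k < k' < j^+$, then the unmarked words $V_k, \ldots, V_{k'-1}$ would repeat cyclically up to position $J$, although $V_J$ is marked. Thus $j^+ - j \leq P(\ell) \leq Kn$.

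We now choose the $j_i$ among the marked positions, starting from $j_0 = 0$. Suppose that $j = j_i < J$, and let $q$ be the least period of $V_j$. If $q \leq \ell/2$, $j + q \leq J$ and $V_{j+q} = V_j$, take the largest $a$ such that $j + aq \leq J$ and $V_j = V_{j+q} = \cdots = V_{j+aq}$, and set $j_{i+1} = j + aq$. In this case $\omega[j_i, j_{i+1})$ is a power of the $q$-letter prefix of $V_j$, and there are at most $s$ such prefixes. In all other cases set $j_{i+1} = j^+$. Let $W$ consist of these prefixes and the words $\omega[j, j^+)$.

Suppose that two chosen positions $j < j'$ satisfy $V_j = V_{j'}$ and $j' - j \leq \ell/2$. Then $j' - j$ is a period of $V_j$. By the theorem of Fine and Wilf (\cite{FW}), a word of length at least $q + q'$ with periods $q$ and $q'$ has period $\gcd(q,q')$. So the least period $q$ of $V_j$ divides $j' - j$. The two occurrences of $V_j$ overlap in at least $q$ letters, and so $\omega[j, j' + \ell)$ has period $q$. By our rule, the position chosen after $j$ is then at least $j'$, and hence equal to $j'$.

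Among $j_i, \ldots, j_{i+2s}$, some marked word occurs three times. Its first and third positions are not consecutive choices, so they differ by more than $\ell/2 \geq n/6$.
\end{proof}

We now return to sequences indexed by $t$.

\begin{lemma}\label{lowblocks}
Let $x$ be either a moderate sequence of integers or, if $d = p$, a fixed algebraic number in $\Z_p$. Let $K$ be a fixed positive integer, and put $J = t n_t$. Suppose that $x_0, \ldots, x_J$ are distinct and that there are at most $Kn$ distinct words $\omega[j, j+n)$ with $0 \leq j \leq J$. Then $x$ has a block decomposition.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cuts} for each $t$. List $W$ as $u_1, \ldots, u_{(d+1)s}$, with repetitions if necessary, and put $j_i = J$ for $i > I$. We show by induction that every $\tau_i$ is finite, starting from $\tau_0 = 0$.

Suppose that $\tau_i$ is finite. Then $j_i < J$ for almost all $t$, so $\omega[j_i, j_{i+1})$ is a power of some $u_b$, and we may take $b$ independent of $t$. Put $z = x_{j_i} - y(u_b)$. If $z = 0$, then (\ref{fixed}) gives $x_{j_{i+1}} = x_{j_i}$, which is excluded. So $z$ is a nonzero algebraic number of bounded degree and of height $O(n)$. Liouville's inequality $|z|_p \geq e^{-\deg(z) h(z)}$ gives $|z|_p \geq e^{-O(n)}$, while (\ref{fixed}) gives $|z|_p \leq p^{-(j_{i+1} - j_i)}$. Hence $\tau_{i+1}$ is finite.

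Finally, Lemma~\ref{cuts} gives $\tau_{i+2s} \geq \tau_i + 1/6$, and so $\tau_i \to \infty$.
\end{proof}

\subsubsection{Sums of monomials}

We use two results from Diophantine approximation. The first is Schlickewei's form (\cite{schl}) of Schmidt's theorem. The second is due to Evertse (\cite{ev}) and to van der Poorten and Schlickewei. Both are treated in Chapter 7 of \cite{BG}.

\begin{theorem}{\rm (Subspace Theorem)}\label{subspace}
Let $N \geq 2$ and $\epsilon > 0$. For each $w \in S$, let $L_{w,1}, \ldots, L_{w,N}$ be linearly independent linear forms in $N$ variables, with coefficients in $\Q_w$ which are algebraic over $\Q$. Then the nonzero $z \in \Z^N$ with
$$\prod_{w \in S} \prod_{k=1}^N |L_{w,k}(z)|_w \leq \big( \max_k |z_k| \big)^{-\epsilon}$$
lie in finitely many proper subspaces of $\Q^N$.
\end{theorem}

\begin{theorem}{\rm (Unit equation theorem)}\label{unit}
Let $a_1, \ldots, a_k$ be nonzero rationals. Up to a common factor, $a_1 z_1 + \cdots + a_k z_k = 0$ has only finitely many solutions in $S$-units for which no nonempty proper subsum vanishes.
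\end{theorem}

Theorem~\ref{unit} implies that pairwise dissimilar monomials are linearly independent over $\Q$. Indeed, in a shortest relation between them, no nonempty proper subsum would vanish for almost all $t$. The quotient of two of the monomials would then take finitely many values, and so would be constant.

Each element of $R$ therefore has a well-defined \textbf{support}: the set of similarity classes which occur when it is written as a combination of pairwise dissimilar monomials with nonzero coefficients. The support of a sum lies in the union of the supports, and the support of a product lies in the product of the supports.

The next lemma limits the cancellation in a sum of monomials with moderate coefficients. What matters is that the bound $3\eta$ does not depend on the set $D$.

\begin{lemma}\label{key}
Let $v \in \{p, \infty\}$. Let $e_1, \ldots, e_g$ be moderate sequences of integers which are linearly independent over $R$, and put $\eta = \lim \frac{1}{n} \log |e_1 \cdots e_g|$. Let $D$ be a finite set of pairwise dissimilar monomials, and let
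$$Y = \sum_{l=1}^g \sum_{\mu \in D} a_{l,\mu} \, \mu \, e_l,$$
where the $a_{l,\mu} \in \Q_v$ are algebraic over $\Q$, independent of $t$, and not all zero. Then
$$\nu_v(Y) \leq 3\eta + \min \{ \nu_v(\mu) : a_{l,\mu} \neq 0 \text{ for some } l \}.$$
\end{lemma}

\begin{proof}
Discard from $D$ any $\mu$ whose coefficients all vanish. The classes of the elements of $D$ and of the monomial $d^n$ generate a free abelian group of some finite rank $k \geq 1$. Lifting a basis gives a group $G \cong \Z^k$ of pairwise dissimilar monomials. After multiplying the $a_{l,\mu}$ by rational constants, we may assume that $D \subset G$.

Order $G$ by the value of $\nu_v$, breaking ties by the lexicographic order of $\Z^k$. This total order is preserved by multiplication. Dividing $Y$ by the least element of $D$ and renumbering the $e_l$, we may assume that the least element of $D$ is $1$ and that $a_{1,1} \neq 0$. We must show that $\nu_v(Y) \leq 3\eta$.

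Take a cube $B \subset G$ with $|B| \geq 2$, so large that the set $B' = \{ \rho \in B : \rho D \subset B \}$ has $|B'| \geq |B|/2$. Let $\gamma$ be the product of the denominators of the elements of $B$, which is a monomial. Consider the sequence of integer vectors
$$z = (\gamma \rho \, e_l)_{1 \leq l \leq g, \ \rho \in B}.$$
Its coordinates are linearly independent over $\Q$, because the $e_l$ are independent over $R$ and the elements of $B$ are independent over $\Q$. So for almost all $t$, $z$ lies outside any given finite union of proper rational subspaces.

Denote the variables by $Z_{l,\rho}$. At each place of $S$ other than $v$, take the coordinate forms. At $v$, take the coordinate forms, except that for each $\rho \in B'$ the form $Z_{1,\rho}$ is replaced by
$$L_\rho = \sum_{l=1}^g \sum_{\mu \in D} a_{l,\mu} Z_{l, \rho\mu}.$$
The coefficient of $Z_{1,\rho'}$ in $L_\rho$ is $a_{1,1}$ if $\rho' = \rho$, and is zero if $\rho'$ precedes $\rho$. So the matrix of these coefficients, with $\rho, \rho' \in B'$, is triangular and invertible, and the forms at $v$ are linearly independent.

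We have $L_\rho(z) = \gamma \rho Y$, and $\prod_{w \in S} |\gamma \rho|_w = 1$ by the product formula. The product in Theorem~\ref{subspace} is therefore
$$\Big( \prod_{l=1}^g \prod_{w \in S} |e_l|_w \Big)^{|B|} \left( \frac{|Y|_v}{|e_1|_v} \right)^{|B'|} \leq |e_1 \cdots e_g|^{|B| + |B'|} \, |Y|_v^{|B'|},$$
where we used that the $e_l$ are nonzero integers. For each $\epsilon > 0$, Theorem~\ref{subspace} shows that this product exceeds $(\max |z_{l,\rho}|)^{-\epsilon}$ for almost all $t$. Take logarithms, divide by $n$, and pass to the limit. Since the coordinates of $z$ are moderate, we may then let $\epsilon \to 0$. This gives $|B'| \, \nu_v(Y) \leq (|B| + |B'|) \eta \leq 3 |B'| \eta$.
\end{proof}

The case $g = 1$, $e_1 = 1$ shows that for nonzero $P \in R$,
\begin{equation}\label{exact}
\nu_v(P) = \min \{ \nu_v(\mu) : \mu \text{ is in the support of } P \}.
\end{equation}
The next lemma allows us to apply Lemma~\ref{key} to any finite set of moderate sequences.

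\begin{lemma}\label{basis}
Let $F$ be a finite set of moderate sequences with $1 \in F$. There are a nonzero moderate sequence $\Theta$ and moderate sequences of integers $e_1, \ldots, e_g$, linearly independent over $R$, such that $\Theta F$ is contained in $E = R e_1 \oplus \cdots \oplus R e_g$.
\end{lemma}

\begin{proof}
Let $\Theta_0$ be the product of the denominators of the elements of $F$, and let $e_1, \ldots, e_g$ be a maximal subset of $\Theta_0 F$ which is linearly independent over $R$. For each $z \in F$, there is a nonzero $P_z \in R$ with $P_z \Theta_0 z \in E$. Take $\Theta = \Theta_0 \prod_{z \in F} P_z$.
\end{proof}

By the support of an element of $E$ we mean the union of the supports of its $g$ coordinates.

\subsubsection{Orbits of integers with a block decomposition}

We now use Lemma~\ref{key} twice. At $p$ it gives a linear relation between terms of the orbit. At $\infty$ it shows that this relation cannot hold if the orbit stays large.

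\begin{theorem}\label{returns}
Let $x$ be a moderate sequence of integers with a block decomposition, and let $\delta > 0$. For every $i$ there is $i' > i$ such that, for almost all $t$, some $j$ with $j_i \leq j \leq j_{i'}$ satisfies $|x_j| < e^{\delta n}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{basis} to the finite set consisting of $1$, $X_0$ and all the $y_k$, and let $\eta$ be as in Lemma~\ref{key}. Choose $C \geq \max(0, 3\eta - \nu_p(\Theta))$ such that $\nu_p \leq C$ on the supports of $\Theta X_0$ and of all the $\Theta y_k$.

We claim that for every $k$, we have $\Theta X_k \in E$ and $|\nu_p| \leq C$ on the support of $\Theta X_k$. By (\ref{rec}),
$$\Theta X_{k+1} = \Theta y_k + \frac{\Lambda_k}{\Lambda_{k+1}} (\Theta X_k - \Theta y_k),$$
and $\nu_p(\Lambda_k/\Lambda_{k+1}) \leq 0$. Membership in $E$ and the upper bound $\nu_p \leq C$ follow by induction. For the lower bound, let $\mu$ be in the support of $\Theta X_k$. Since $X_k$ is a sequence of integers, Lemma~\ref{key} gives
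$$\nu_p(\Theta) \leq \nu_p(\Theta X_k) \leq 3\eta + \nu_p(\mu).$$
So $\nu_p(\mu) \geq -C$, which proves the claim.

Choose $i = i_0 < i_1 < \cdots < i_g$ with $\nu_p(\Lambda_{i_{a+1}}) > \nu_p(\Lambda_{i_a}) + 2gC$ for $0 \leq a < g$, and put $i' = i_g$. The $g+1$ elements $\Theta X_{i_a}$ lie in the free module $E$ of rank $g$. By Cramer's rule, there is a relation
\begin{equation}\label{relation}
\sum_{a=0}^g Q_a X_{i_a} = 0
\end{equation}
with the $Q_a \in R$ not all zero, in which each nonzero $Q_a$ is, up to sign, a minor of size at most $g$ of the matrix of coordinates. (The empty minor is $1$.) By the claim, $|\nu_p| \leq gC$ on the support of each $Q_a$. The elements $P_a = Q_a/\Lambda_{i_a}$ of $R$ therefore have pairwise disjoint supports. Their sum $P$ is then nonzero, and its support is the union of theirs. By (\ref{exact}),
\begin{equation}\label{nocancel}
\nu_\infty(P) = \min_a \nu_\infty(P_a) < \infty.
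\end{equation}

Suppose that the conclusion fails for this $i'$. Then for almost all $t$, we have $|x_j| \geq e^{\delta n}$ for all $j$ with $j_i \leq j \leq j_{i'}$. There are $O(n)$ such $j$, so (\ref{real}) gives
$$\Lambda_{i_a} X_{i_a} = \Lambda_i X_i (1 + \epsilon_a), \qquad \nu_\infty(\epsilon_a) \geq \delta.$$
Substituting into (\ref{relation}) and dividing by $\Lambda_i X_i \neq 0$, we find that $P = - \sum_a P_a \epsilon_a$. Thus $\nu_\infty(P) \geq \delta + \min_a \nu_\infty(P_a)$, which contradicts (\ref{nocancel}).
\end{proof}

It remains to count the residues which these returns produce.

\begin{proof}[Proof of Theorem~\ref{finitethm}]
Suppose that the theorem fails for some $K$. For each $t$, there are then $n = n_t \geq t$ and an integer $x$ with $|x| \leq d^{Kn}$ such that, with $J = tn_t$, the numbers $x_0, \ldots, x_J$ are distinct and meet at most $Kn$ classes modulo $d^n$. By (\ref{cong}) and Lemma~\ref{lowblocks}, the sequence $x$ has a block decomposition.

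Put $\delta = (\log d)/4$ and $\kappa = \delta/\log \Delta$, and fix an integer $k > K/\kappa$. Since $\tau_i \to \infty$, we may apply Theorem~\ref{returns} $k$ times, so that the resulting intervals $[j_i, j_{i'}]$ are more than $\kappa n$ apart. For almost all $t$, these intervals end before $J - \kappa n$, and each contains an index $j$ with $|x_j| < e^{\delta n}$. For such $j$ and every integer $c$ with $0 \leq c \leq \kappa n$,
$$|x_{j+c}| \leq \Delta^{\kappa n} (e^{\delta n} + 1) \leq 2 d^{n/2} < d^n/2.$$
So at least $k \kappa n > Kn$ of the numbers $x_0, \ldots, x_J$ have absolute value less than $d^n/2$. They are distinct, and hence distinct modulo $d^n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $q$ be the denominator of $x$. The map $z \mapsto qT(z/q)$ is given by $(m_a z + q r_a)/d$ for $z \equiv qa \pmod d$, and so is of Collatz type. The itinerary of $qx$ under this map is $\omega$ with its letters renamed. We may therefore assume that $x$ is an integer. The $x_j$ are distinct, and for any $K$ we have $|x| \leq d^{Kn}$ once $n$ is large. By Theorem~\ref{finitethm} and (\ref{cong}), $c_n(\omega) > Kn$ for all large $n$.
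\end{proof}

\subsection{Proof of Theorem~\ref{transthm}}

In this subsection $d = p$, the sequence $\omega$ is not eventually periodic, and $x = \Phi(\omega)$ does not depend on $t$. The points $x_j$ are distinct, since their itineraries are. We first give a counterpart of Lemma~\ref{lowblocks} for morphic sequences, and then treat irrational and rational $x$ separately.

\begin{lemma}\label{morphblocks}
If $\omega = \pi(b_0 b_1 \ldots)$ is morphic of exponential growth, then for suitable scales $x$ has a block decomposition with $j_1 = n$ and $\omega[j_i, j_{i+1}) = u_{b_i}$ for all $i$.
\end{lemma}

\begin{proof}
Put $L_k = |\sigma^k(b_0)|$. Since $L_k/\theta^k \to \infty$, there are infinitely many $k$ such that $L_{k+c} \geq \theta^c L_k$ for all $c \geq 0$. Let $k = k_t$ run through these values, and put $n = L_k$. For each letter $b$ of the fixed sequence put $u_b = \pi(\sigma^k(b))$, and let $j_i = |\sigma^k(b_0 \ldots b_{i-1})|$. Then $\omega = u_{b_0} u_{b_1} \ldots$. Each such $b$ occurs in some $\sigma^c(b_0)$, and so $|u_b| \leq L_{k+c} = O(n)$. Hence every $\tau_i$ is finite. Finally, $\tau_i \geq \theta^c$ for $i \geq L_c$.
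\end{proof}

\subsubsection{$x$ is irrational}

\begin{lemma}\label{irrational}
If $x$ is irrational and has a block decomposition, then $x$ is transcendental.
\end{lemma}

\begin{proof}
Suppose that $x$ is algebraic. Apply Lemma~\ref{basis} to the finite set consisting of $1$ and all the $y_k$. Then $\Theta$ is a nonzero element of $E$, and we fix $\mu$ in its support. Summing (\ref{rec}) gives
$$\Theta \Lambda_i X_i = x \Theta - \sum_{k < i} (\Lambda_k - \Lambda_{k+1}) \Theta y_k,$$
and the last sum belongs to $E$. Expand the right side as in Lemma~\ref{key}. For some $l$, the coefficient of $\mu e_l$ has the form $ax - a'$ with $a, a' \in \Q$ and $a \neq 0$. It is nonzero because $x$ is irrational. Since $X_i$ takes values in $\Z_p$, Lemma~\ref{key} gives
$$\nu_p(\Theta) + \nu_p(\Lambda_i) \leq \nu_p(\Theta \Lambda_i X_i) \leq 3\eta + \nu_p(\mu)$$
for every $i$. This is impossible, because $\nu_p(\Lambda_i) \to \infty$.
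\end{proof}

\subsubsection{$x$ is rational}

Theorem~\ref{mainthm} already covers sequences of low complexity here. A morphic sequence can have superlinear complexity, so we need another way to limit the returns given by Theorem~\ref{returns}.

\begin{lemma}\label{rational}
If $\omega$ is morphic of exponential growth, then $x$ is not rational.
\end{lemma}

\begin{proof}
Suppose that $x$ is rational. As in the proof of Theorem~\ref{mainthm}, we may assume that $x$ is an integer, and then $|x_j| \to \infty$. Take the decomposition of Lemma~\ref{morphblocks}. Call a letter $b$ long if $\lim |u_b|/n > 0$, and choose $\alpha > 0$ smaller than all of these positive limits. Since $\tau_i \to \infty$, infinitely many $b_i$ are long. Choose $\epsilon, \delta > 0$ with
$$\delta < \epsilon \log d \qquad \text{and} \qquad \delta + 2\epsilon \log \Delta < \alpha \log d.$$
Each interval in Theorem~\ref{returns} consists of finitely many blocks. So for infinitely many $i$ there is an index $k_i$, depending on $t$, with $j_i \leq k_i \leq j_{i+1}$ and $|x_{k_i}| < e^{\delta n}$.

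Suppose first that $j_{i+1} - k_i < \epsilon n$ for infinitely many of these $i$. For each of them, let $i^+$ be the least index greater than $i$ such that $b_{i^+}$ is long. The finitely many blocks in between have length $o(n)$, so $j_{i^+} - k_i \leq 2\epsilon n$ and
$$|X_{i^+}| \leq \Delta^{2\epsilon n} (e^{\delta n} + 1) < d^{\alpha n}/2.$$
Two different indices $i^+$ carry the same long letter $b$. By (\ref{cong}), the corresponding terms of the orbit are congruent modulo $d^{|u_b|}$. As $|u_b| \geq \alpha n$, they are equal, which is a contradiction.

Otherwise, we can find two such indices $1 \leq i < i'$ with $b_i = b_{i'} = b$, $j_{i+1} - k_i \geq \epsilon n$ and $j_{i'+1} - k_{i'} \geq \epsilon n$. Write $z_c = x_{j_i + c}$ and $z'_c = x_{j_{i'} + c}$, and put $s = k_i - j_i$ and $s' = k_{i'} - j_{i'}$. Then $|z_s|$ and $|z'_{s'}|$ are less than $e^{\delta n}$. For $c \in \{s, s'\}$, the difference $z_c - z'_c$ is a nonzero multiple of $d^{|u_b| - c}$, and $|u_b| - c \geq \epsilon n$. So $|z'_s|$ and $|z_{s'}|$ are at least $d^{\epsilon n} - e^{\delta n}$. All the terms in question have index at least $j_1 = n$, so they are nonzero, and
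$$\left| \frac{z_{s'}/z_s}{z'_{s'}/z'_s} \right| \geq (d^{\epsilon n} e^{-\delta n} - 1)^2.$$
The right side grows exponentially in $n$. On the other hand, the two blocks are the same word. By (\ref{real}), the left side is therefore a product of $O(n)$ factors $1 + O(1/|x_j|)$ with $j \geq n$. Since $|x_j| \to \infty$, it is $e^{o(n)}$, and this is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transthm}]
Suppose that $x = \Phi(\omega)$ is algebraic. If $\liminf c_n(\omega)/n < \infty$, choose $K$ and scales $n_t \to \infty$ with $c_{n_t}(\omega) \leq K n_t$. Then $x$ has a block decomposition by Lemma~\ref{lowblocks}, and is irrational by Theorem~\ref{mainthm}. If $\omega$ is morphic of exponential growth, the same two facts follow from Lemmas~\ref{morphblocks} and \ref{rational}. In both cases they contradict Lemma~\ref{irrational}.
\end{proof}

\subsection{Proof of Theorem~\ref{cyclethm}}

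We need the familiar fact that a cycle contains a small element, and we include its short proof. It rests on the following consequence of the theory of linear forms in logarithms (Theorem 3.1 of \cite{baker}). There is a constant $C$, depending only on $S$, such that $|\lambda - 1| \geq H^{-C}$ for every $S$-unit $\lambda \neq 1$ whose prime exponents are at most $H$ in absolute value, where $H \geq 2$.

\begin{proof}[Proof of Theorem~\ref{cyclethm}]
Let $x$ be an element of least absolute value in a cycle of $N \geq 2$ integers. Put $r = \max(1, |r_0|, \ldots, |r_{d-1}|)$ and $\lambda = \lambda(\omega[0,N))$. Then $\lambda$ is an $S$-unit with exponents $O(N)$, and $\lambda \neq 1$ because $|\lambda|_p < 1$. If $|x| \geq rN$, then (\ref{real}) and $x_N = x_0$ give
$$|\lambda - 1| = \left| \prod_{j < N} \left( 1 + \frac{r_{\omega_j}}{m_{\omega_j} x_j} \right) - 1 \right| \leq e^{rN/|x|} - 1 \leq \frac{2rN}{|x|}.$$
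So in every case $|x| \leq N^{C'}$, where $C'$ depends only on $T$.

Let $M_0$ be the constant given by Theorem~\ref{finitethm}. If $M$ is large enough, then $M \log N \leq n \leq N/M$ implies that $n \geq M_0$, $|x| \leq d^{Kn}$ and $M_0 n < N$. The last inequality shows that $x_0, \ldots, x_{M_0 n}$ are distinct. Theorem~\ref{finitethm} and (\ref{cong}) then give $c_n(\omega) > Kn$.

For all large $N$ this range contains an integer $n$, so the cycles with $c_n(\omega) \leq Kn$ for all $n$ have bounded length. A point of period $N$ equals $y(u)$ for some word $u$ of length $N$, and so there are only finitely many cycles of each length.
\end{proof}

\end{document}
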